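\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Deff}[The]{Definition}

\newcommand{\om}{\omega}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}
\newcommand{\bD}[1]{\mathbf{\Delta}^0_{#1}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\ins}[2]{\mathsf{#1}\,#2}

\title{\bf A short proof of Finkel's theorem on the\\
Wadge hierarchy of $\om$-context free languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Finkel showed that the Wadge hierarchy of $\om$-context free languages
is longer than the ordinal $\varepsilon_\om$, and that one of these languages is
$\bS\om$-complete. We give a short proof of both results, including their
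refinements for conciliating sets and for Borel rank $\om$. The proof computes no
Wadge degree and simulates no machine by a pushdown automaton. The only property
of $\varepsilon_\om$ it uses is that this ordinal is recursive.
\end{abstract}

\noindent{\small {\bf Keywords:} $\om$-context free languages; Wadge hierarchy;
conciliating sets; Borel hierarchy; counter programs; effective analytic sets.}

\section{Introduction}

The $\om$-regular languages, which go back to B\"uchi \cite{bu}, are topologically
simple: by the work of Wagner \cite{wag}, their Wadge hierarchy has length
$\om^\om$. For deterministic pushdown automata the length is $\om^{(\om^2)}$, as
shown by Duparc \cite{dupcf}. Non determinism leads much further. Finkel first
obtained the lower bound $\varepsilon_0$ \cite{fiwa}, and then the following result
\cite[Theorems 5.1, 6.7 and 6.8]{src}.

\begin{The}[Finkel]\label{main}\leavevmode
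\begin{enumerate}
\item[(i)] The conciliating hierarchy of infinitary context free languages, and the
Wadge hierarchy of $\om$-context free languages in $\bD\om$, have length at least
$\varepsilon_\om$.
\item[(ii)] Some $\om$-context free language is $\bS\om$-complete.
\item[(iii)] The conciliating hierarchy of infinitary context free languages of Borel
rank $\om$, and the Wadge hierarchy of $\om$-context free languages in $\bS\om$,
have length strictly greater than $\varepsilon_\om$.
\end{enumerate}
\end{The}

The original proof rests on Duparc's calculus of Wadge degrees \cite{dup}, on a
pushdown automaton handling infinitely many coded erasers, and on a coding of
$\om^2$-words. A second route is Finkel's later theorem that one-counter B\"uchi
automata have the same Wadge hierarchy as the effective analytic sets \cite{fi06}.
There a two-counter automaton is simulated in real time by eight counters, using a
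queue and estimates of running times. The eight counters are then packed into one
by means of prime powers, and the effect of these codings on Wadge degrees is
analysed. To deduce Theorem \ref{main} one still needs a supply of effective
analytic sets, such as Selivanov's \cite{sel} for part (i).

We follow \cite{fi06} in passing through effective analytic sets, but we remove the
simulation. A word $x$ belongs to such a set when a tree computed from $x$ has an
infinite branch. The tree can be listed by a \emph{deterministic} counter program,
and the run of this program carries the same topological information as $x$. So we
let the pushdown automaton read the run instead of $x$. It accepts if it finds a
mistake in the run, or if it finds a branch in the list. Each task needs one
counter, and the two are never carried out together. Long chains of degrees then
come from one recursive definition and a fixed point argument. Only textbook facts,
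recalled in Sections 2 and 3, are used without proof.

Several ingredients are borrowed. That incorrect computations form a context free
language is an idea of Hartmanis \cite{har}; see \cite{hh} for counters. Accepting
all ill-formed codes is a device of \cite{src,fi06}. A counter is used to follow a
branch of a tree in \cite{fi03} and in \cite{fs}. Conciliating sets and their non
self duality are due to Duparc \cite{dup}, and climbing the hierarchy by joining
sets with their complements is standard since Wadge \cite{wad}. Our contribution is
the way these are combined, in the proofs of Theorem \ref{transfer} and Lemma
\ref{chain}.

Section 4 contains the passage from effective analytic sets to context free
languages. Parts (i) and (iii) are proved in Section 5, and part (ii) in Section 6.

\section{$\om$-Context Free Languages and Counter Programs}

Alphabets are finite, $2=\{0,1\}$, $X^{\leq\om}=X^\star\cup X^\om$, and $\lambda$ is
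the empty word. The letters of a word $x$ are $x(1),x(2),\ldots$, and $x[k]$ is its
prefix of length $k$. The same notation is used for sequences of integers. The
complement of $E\subseteq X^\om$ is $E^-$.

An \emph{$\om$-context free language} ($\om$-CFL) is a finite union of sets
$U.V^\om$, where $U$ and $V$ are context free and $\lambda\notin V$. These are the
languages of B\"uchi, or Muller, pushdown automata \cite{cg}. An \emph{infinitary
context free language} is the union of a context free language of finite words and
an $\om$-CFL. Context free languages are closed under finite unions and inverse
morphisms.

\begin{Deff}
A \emph{counter program} is a finite directed graph with an initial vertex, whose
edges are labelled by instructions. The edges leaving a vertex are of one of four
kinds:
\begin{itemize}
\item one edge $\ins{inc}{c}$, which adds $1$ to the counter $c$;
\item two edges $\ins{zero}{c}$ and $\ins{dec}{c}$, the first allowed only when
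$c=0$, the second allowed only when $c\neq0$ and subtracting $1$ from $c$;
\item two edges $\ins{read}{0}$ and $\ins{read}{1}$, which consume an input bit;
\item one edge $\ins{print}{\gamma}$, where $\gamma$ is a letter.
\end{itemize}
A \emph{trace} is a finite or infinite sequence of edges which can be followed, for
some input, from the initial vertex with all counters initially $0$.
\end{Deff}

Every recursive function is computed by a subroutine made of instructions of the
first two kinds \cite{min}. Hence any algorithm which reads bits and prints letters
can be written as a counter program. The number of counters and the running time
will not matter.

\begin{Lem}\label{bad}
Let $\Theta$ be the set of edges of a counter program. There is a context free
language $N\subseteq\Theta^\star$ such that $N.\Theta^\om$ is the set of
$\om$-words over $\Theta$ which are not traces.
\end{Lem}

\begin{proof}
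For $u\in\Theta^\star$ let $c(u)$ be the number of edges $\ins{inc}{c}$ in $u$ minus
the number of edges $\ins{dec}{c}$. If $u$ is a trace, this is the value of $c$
after $u$. Let $N$ be the union of the regular language of words which are not
paths from the initial vertex and, for each counter $c$, of the languages
\[
\{ue \mid e \text{ is labelled } \ins{zero}{c},\ c(u)\neq0\},\qquad
\{ue \mid e \text{ is labelled } \ins{dec}{c},\ c(u)=0\}.
\]
These are context free: keep $|c(u)|$ on the stack and its sign in the state. No
trace has a prefix in $N$. If a word is not a trace, its shortest prefix which is
not a trace belongs to $N$.
\end{proof}

\section{Borel and Wadge Hierarchies}

The space $X^\om$ carries the Cantor topology. The class $\bS1$ consists of the open
sets, $\bP\xi$ of the complements of $\bS\xi$-sets, and, for $\xi>1$, $\bS\xi$ of the
countable unions of sets from $\bigcup_{\eta<\xi}\bP\eta$. We put
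$\bD\xi=\bS\xi\cap\bP\xi$. These classes are closed under finite unions and
continuous preimages, and they increase strictly with $\xi$ \cite[Section 22]{kec}.
The \emph{rank} of a Borel set is the least $\xi$ such that it lies in
$\bS\xi\cup\bP\xi$.

For $E\subseteq X^\om$ and $F\subseteq Y^\om$, we write $E\leq_W F$ if $E=f^{-1}(F)$
for a continuous $f:X^\om\to Y^\om$. The associated equivalence and strict order
are $\equiv_W$ and $<_W$. A $\bS\om$-set is \emph{complete} if every $\bS\om$-set
reduces to it. Modulo $\equiv_W$ and complementation, the Borel sets are well
ordered by $<_W$ \cite{wad}. The \emph{length} of the Wadge hierarchy of a class of
Borel sets is the order type of the degrees it meets. It is at least $\alpha$ as
soon as the class contains a $<_W$-increasing sequence of type $\alpha$.

The \emph{join} of sets $E_0,E_1,\ldots\subseteq2^\om$ is $\bigcup_k0^k1.E_k$. Each
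$E_k$ reduces to it. A join of $\bD\om$-sets is $\bD\om$, since both it and its
complement $\{0^\om\}\cup\bigcup_k0^k1.E_k^-$ are countable unions of
$\bS\om$-sets.

We also need two notions from recursion theory. A relation between integers and
$\om$-words is $\Sigma^1_1$, or \emph{effective analytic}, if it can be written
$\exists g\in\N^\om\,\Phi$ with $\Phi$ arithmetical. Such relations are closed under
$\wedge$, $\vee$, quantification over integers, and existential quantification over
functions on the integers, hence over finite sequences of $\om$-words. By Kleene's
normal form, for each $\Sigma^1_1$-set $A\subseteq2^\om$ there is a recursive
$R\subseteq 2^\star\times\N^\star$ such that
\begin{equation}\label{nf}
x\in A\iff\exists g\in\N^\om\ \forall k\ \ R(x[k],g[k]).
\end{equation}
For these facts see \cite[Chapter 16]{rog}.

An infinite ordinal is \emph{recursive} if it is the type of a recursive well
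ordering of $\N$. Let $\varepsilon_0<\varepsilon_1<\cdots$ be the fixed points of
$\alpha\mapsto\om^\alpha$. The ordinals below $\varepsilon_\om$ are denoted by
iterated Cantor normal forms with constants $\varepsilon_0,\varepsilon_1,\ldots$,
and such expressions can be compared effectively (see \cite{sch} for much larger
notation systems). So $\varepsilon_\om$ and $\varepsilon_\om+1$ are recursive.

Finally we number the finite sequences of integers by $\code\lambda=1$ and
$\code{s.k}=2^k(2\code s-1)+1$. This is a recursive bijection from $\N^\star$ onto
the positive integers, and $|s|<\code s<\code{s.k}$.

\section{Operations on Conciliating Sets}

\subsection{Conciliating Sets}

A \emph{conciliating set} is a subset of some $X^{\leq\om}$. Given
$C\subseteq X^{\leq\om}$ and $D\subseteq Y^{\leq\om}$, let two players move in turn,
player 1 first, each move being to write a letter or to skip. Player 1 produces
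$x\in X^{\leq\om}$ and player 2 produces $y\in Y^{\leq\om}$. We write $C\leq_cD$ if
player 2 has a strategy ensuring $x\in C\Leftrightarrow y\in D$, and $C\equiv_c D$
if $C\leq_cD\leq_cC$. The preorder $\leq_c$ defines the \emph{conciliating
hierarchy}.

Let $d$ be a new letter, let $y/d$ be the word $y$ with all letters $d$ erased, and
put
\[
C^d=\{y\in(X\cup\{d\})^\om\mid y/d\in C\}.
\]
The Borel rank of $C$ is by definition that of $C^d$. The next lemma is known
(\cite{dup} for (a) and (b), \cite{fi01} for (c)); we include its proof.

\begin{Lem}\label{conc}
Let $C$ and $D$ be conciliating sets.
\begin{enumerate}
\item[(a)] $C\leq_cD$ if and only if $C^d\leq_WD^d$.
\item[(b)] $(C^d)^-\not\leq_WC^d$.
\item[(c)] If $C$ is an infinitary context free language, then $C^d$ is an
$\om$-CFL.
\end{enumerate}
\end{Lem}

\begin{proof}
For a continuous map $f$ between spaces of $\om$-words, let $f_*(u)$ be the longest
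word of length at most $|u|$ which is a prefix of $f(y)$ for all $y$ extending $u$.
Then $f_*$ preserves the prefix order, and the words $f_*(y[k])$ increase to $f(y)$.

(a) If skips are written as $d$, a winning strategy for player 2 is a continuous
reduction of $C^d$ to $D^d$. Conversely, given a reduction $f$, player 2 records the
moves of player 1 as a growing word $u$, and writes one by one the letters of
$f_*(u)/d$, skipping when none is available.

(b) Let $f$ be a continuous map from $(X\cup\{d\})^\om$ to itself. As $f_*$
preserves the prefix order, we can define finite words $w_1,w_2,\ldots$
successively by
\[
w_1w_2\cdots w_k=f_*(w_1d\,w_2d\cdots w_{k-1}d).
\]
The $\om$-word $y=w_1d\,w_2d\cdots$ satisfies $f(y)=w_1w_2\cdots$, so $f(y)/d=y/d$.
Thus $y\in C^d\Leftrightarrow f(y)\in C^d$, and $f$ does not reduce $(C^d)^-$ to
$C^d$.

(c) Let $\eta$ be the morphism erasing $d$ from finite words. If
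$C=K\cup\bigcup_iU_i.V_i^\om$ with $K\subseteq X^\star$, then
$C^d=\eta^{-1}(K).d^\om\cup\bigcup_i\eta^{-1}(U_i).(\eta^{-1}(V_i))^\om$.
\end{proof}

\subsection{Operation of Adding the Finite Words}

We shall use conciliating sets of the form $2^\star\cup A$, with $A\subseteq2^\om$.
In order to iterate the operation $A\mapsto(2^\star\cup A)^d$ we write its result
in binary. Each $y\in2^\om$ splits uniquely into factors $0$, $10$, $11$. Replacing
them by $d$, $0$, $1$ respectively defines a homeomorphism
$h:2^\om\to\{0,1,d\}^\om$. Put $\delta(y)=h(y)/d$.

\begin{Deff}
For $A\subseteq2^\om$, let
$J(A)=\{y\in2^\om\mid\delta(y)\text{ is finite or belongs to }A\}$.
\end{Deff}

Thus $h$ maps $J(A)$ onto $(2^\star\cup A)^d$, and these two sets are Wadge
equivalent.

\begin{Lem}\label{J}
Let $A,E\subseteq2^\om$.
\begin{enumerate}
\item[(a)] $A\leq_WJ(A)$.
\item[(b)] If $A$ is in $\bS\om$, or in $\bP\om$, then so is $J(A)$.
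\item[(c)] If $J(A)\leq_WE$ and $J(A)^-\leq_WE$, then $J(A)<_WJ(E)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Use the map $x\mapsto1\,x(1)\,1\,x(2)\cdots$.

(b) The word $\delta(y)$ is finite exactly when $y$ lies in the countable set
$F=2^\star.0^\om$, and $\delta:F^-\to2^\om$ is continuous. Hence
$\delta^{-1}(A)=F^-\cap A'$ for some $A'\subseteq2^\om$ in the same class as $A$,
and $J(A)=F\cup A'$.

(c) By (a), both $J(A)$ and $J(A)^-$ reduce to $J(E)$. If $J(E)\leq_WJ(A)$, then
$J(A)^-\leq_WJ(A)$, contrary to Lemma \ref{conc}(b).
\end{proof}

\subsection{From Effective Analytic Sets to Context Free Languages}

\begin{The}\label{transfer}
For every $\Sigma^1_1$-set $A\subseteq2^\om$ there is an infinitary context free
language $C$ with $C\equiv_c2^\star\cup A$. Consequently $C^d$ is an $\om$-CFL and
$C^d\equiv_WJ(A)$.
\end{The}

\begin{proof}
Take $R$ as in (\ref{nf}). Then $x\in A$ if and only if the tree
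\[
T_x=\{s\in\N^\star\mid R(x[k],s[k])\text{ for all }k\leq|s|\}
\]
has an infinite branch. Consider a counter program which works in rounds
$j=1,2,\ldots$ and prints letters of $\Gamma=\{a,b,\#\}$. In round $j$ it reads and
stores the bit $x(j)$. Then, if $j=\code{s.k}$ and $s.k\in T_x$, it prints the
\emph{block}
\[
\#\,a^{\code s}\,b^{\code{s.k}}\,\#.
\]
Since $|s.k|<j$, this test is decidable from the bits already read. Every round
terminates. So each $x\in2^\om$ determines an infinite trace $\tau(x)$ which reads
all of $x$, and every infinite trace is of this form.

Let $\Theta$ be the set of edges of the program. Let $\pi$ be the morphism sending
each edge $\ins{print}{\gamma}$ to $\gamma$ and all other edges to $\lambda$, so that
$\pi(\tau(x))$ is the output on $x$. For the context free language
\[
V=\{\,b^n\#\,w\,\#a^n\mid n\geq1,\ w\in\Gamma^\star\}
\]
we claim that
\begin{equation}\label{branch}
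x\in A\iff\pi(\tau(x))\in\Gamma^\star.V^\om.
\end{equation}
If $g$ is a branch of $T_x$, the blocks $\#a^{\code{g[i]}}b^{\code{g[i+1]}}\#$,
$i\geq0$, are printed in this order. Cut the output just before the first $b$ of
each of them. The pieces between consecutive cuts are in $V$. Conversely, suppose
that the output is $uv_1v_2\cdots$ with
$v_i=b^{\code{s_i}}\#w_i\#a^{\code{s_i}}$. The factor
$\#a^{\code{s_i}}b^{\code{s_{i+1}}}\#$ of $v_iv_{i+1}$ must be a printed block. So
$s_{i+1}$ belongs to $T_x$ and extends $s_i$ by one entry, and the $s_i$ lie on an
infinite branch. This proves (\ref{branch}).

With $N$ given by Lemma \ref{bad}, define the infinitary context free language
\[
C=\Theta^\star\ \cup\ N.\Theta^\om\ \cup\ \Theta^\star.(\pi^{-1}(V))^\om.
\]
As $\pi$ maps each edge to a letter or to $\lambda$, the last term consists of the
$t\in\Theta^\om$ with $\pi(t)\in\Gamma^\star.V^\om$. By (\ref{branch}), therefore,
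\[
\Theta^{\leq\om}-C=\{\tau(x)\mid x\in2^\om-A\}.
\]

To see that $2^\star\cup A\leq_cC$, let player 2 run the program on the bits written
by player 1. She writes the edges she follows, and skips while waiting for a bit.
If he writes a finite word, so does she. If he writes $x\in2^\om$, she writes
$\tau(x)$. In both cases she wins.

To see that $C\leq_c2^\star\cup A$, let player 2 copy the bits of the
$\mathsf{read}$ edges written by player 1 as long as his word is a trace, and skip
at all other moves. If he writes $\tau(x)$, she writes $x$. Otherwise his word is in
$C$ and hers is finite. Again she wins.

The last assertion of the theorem follows from Lemma \ref{conc}(a) and (c).
\end{proof}

\section{Wadge Hierarchy of Infinitary Context Free Languages}

No automata are needed from now on. We start from the usual complete sets of finite
rank: for $n\geq1$ let
\[
P_n=\{x\in2^\om\mid\exists k_1\forall k_2\cdots\exists k_{2n-1}\forall k_{2n}\ \
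x(\code{k_1\ldots k_{2n}})=1\}\in\bS{2n}.
\]

\begin{Lem}\label{P}\leavevmode
\begin{enumerate}
\item[(a)] The relations $x\in P_n$ and $x\notin P_n$ are $\Sigma^1_1$ in $(n,x)$.
\item[(b)] If $E_n\subseteq X^\om$ is a $\bS{2n}$-set for each $n\geq1$, there is a
single continuous map $f$ such that $E_n=f^{-1}(P_n)$ for all $n$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) We use Skolem functions. We have $x\in P_n$ if and only if there is
$g:\N^\star\to\N$ such that $x(\code s)=1$ for every $s\in\N^{2n}$ satisfying
$s(i)=g(s[i-1])$ at all odd $i$. For $x\notin P_n$, replace the value $1$ by $0$
and ``odd'' by ``even''.

(b) Closed sets are countable intersections of clopen sets, so we can write
$E_n=\bigcup_{k_1}\bigcap_{k_2}\cdots\bigcap_{k_{2n}}O_{k_1\ldots k_{2n}}$ with each
$O_s$ clopen. Put $O_s=\emptyset$ when $s$ is empty or has odd length, and let
$f(y)(\code s)=1$ if and only if $y\in O_s$.
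\end{proof}

Let $B$ be the join of $P_1,P_2,\ldots$. It is a $\bD\om$-set. By (a), both $B$ and
$B^-$ are $\Sigma^1_1$. By (b), every set of finite rank reduces to $B$, so $B$ has
rank $\om$.

\begin{Lem}\label{chain}
Let $\prec$ be a recursive well ordering of $\N$. There are $\Sigma^1_1$-sets
$A_n\subseteq2^\om$ such that each $J(A_n)$ is a $\bD\om$-set of rank $\om$, and
$J(A_m)<_WJ(A_n)$ whenever $m\prec n$.
\end{Lem}

\begin{proof}
Define, by recursion along $\prec$,
\[
A_n=1.B\ \cup\ \bigcup_{m\prec n}
\Bigl(0^{2m+1}1.J(A_m)\ \cup\ 0^{2m+2}1.J(A_m)^-\Bigr).
\]
This is a join, possibly with some empty components. By induction and Lemma
\ref{J}(b), $A_n$ and $J(A_n)$ are in $\bD\om$. The rank of $J(A_n)$ is $\om$ because
$B\leq_WA_n\leq_WJ(A_n)$. If $m\prec n$, both $J(A_m)$ and its complement reduce to
$A_n$, so $J(A_m)<_WJ(A_n)$ by Lemma \ref{J}(c).

To see that $A_n$ is $\Sigma^1_1$ we unfold the recursion. For $e\in\{0,1\}$ and
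$x,z\in2^\om$ write
\[
(n,x)\xrightarrow{e}(m,z)\quad\text{if}\quad
m\prec n\ \text{ and }\ x=0^{2m+1+e}1.y\ \text{ with }\ \delta(y)=z.
\]
In that case $x\in A_n$ is equivalent to $z\in A_m$ if $e=0$, and to $z\notin A_m$
if $e=1$. Call $(n,x)$ \emph{terminal} if no arrow leaves it. The arrows are
arithmetical relations. So is being terminal, since $\delta(y)$ is infinite exactly
when $y$ contains infinitely many letters $1$. As $J(A_m)$ contains every $y$ with
$\delta(y)$ finite, for a terminal pair $x\in A_n$ is equivalent to
\[
Q(n,x):\qquad x\in1.B,\ \text{ or }\ x\text{ begins with }0^{2m+1}1
\text{ for some }m\prec n.
\]
Both $Q$ and its negation are $\Sigma^1_1$.

Since $\prec$ is well founded, the arrows lead from any pair to a terminal pair in
finitely many steps. Hence $x\in A_n$ if and only if there is a finite, possibly
empty, sequence of arrows from $(n,x)$ to a terminal pair $(n',x')$ such that either
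the sum of the labels is even and $Q(n',x')$ holds, or it is odd and $Q(n',x')$
fails. This is a $\Sigma^1_1$ condition.
\end{proof}

\begin{The}\label{length}
For every infinite recursive ordinal $\alpha$ there is a sequence
$(C_\beta)_{\beta<\alpha}$ of infinitary context free languages which is strictly
increasing for $\leq_c$. Moreover the sets $C_\beta^d$ are $\om$-context free,
belong to $\bD\om$, have Borel rank $\om$, and are strictly increasing for $\leq_W$.
\end{The}

\begin{proof}
Apply Lemma \ref{chain} to an ordering of type $\alpha$. If $n$ is the element in
position $\beta$, let $C_\beta$ be given by Theorem \ref{transfer} for $A_n$. Then
$C_\beta^d$ is an $\om$-CFL and $C_\beta^d\equiv_WJ(A_n)$, which gives the assertions
on $C_\beta^d$. The assertion on $\leq_c$ follows by Lemma \ref{conc}(a).
\end{proof}

Taking $\alpha=\varepsilon_\om+1$ proves parts (i) and (iii) of Theorem \ref{main}.

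\section{A $\bS\om$-Complete $\om$-Context Free Language}

It remains to prove part (ii). For this we replace the join of the sets $P_n$ by
their union.

\begin{The}\label{complete}
There is an infinitary context free language $C$ such that $C^d$ is a
$\bS\om$-complete $\om$-CFL.
\end{The}

\begin{proof}
The set $S=\bigcup_{n\geq1}P_n$ is in $\bS\om$, and it is $\Sigma^1_1$ by Lemma
\ref{P}(a). Any $\bS\om$-set $E$ is the union of a sequence of sets of finite rank.
Inserting empty sets in this sequence, we may write $E=\bigcup_{n\geq1}E_n$ with
$E_n\in\bS{2n}$. Lemma \ref{P}(b) gives a continuous $f$ with $E=f^{-1}(S)$. So $S$
is $\bS\om$-complete, and so is $J(S)$ by Lemma \ref{J}(a) and (b). Now apply Theorem
\ref{transfer} to $S$.
\end{proof}

\section{Concluding remarks}

By Theorem \ref{length}, all the lengths in Theorem \ref{main} are at least the first
non recursive ordinal $\om_1^{CK}$. For the Wadge hierarchy this bound was already a
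consequence of \cite{fi06} and \cite{sel}. The proof of Lemma \ref{J}(b) applies to
$\bS\xi$ and $\bP\xi$ for every $\xi\geq3$. So Theorem \ref{transfer} also gives a
short proof, for ranks at least $3$, of the result of \cite{fi06} that the rank of
any Borel $\Sigma^1_1$-set is the rank of an $\om$-CFL.

The longer proofs yield information beyond Theorem \ref{main} which ours does not.
The construction of \cite{src} identifies the exact degrees of its languages, and
\cite{fi06} realizes the degree of a Borel $\Sigma^1_1$-set $A$ itself, where we
realize that of $J(A)$.

\end{document}
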